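\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\MR}{\mathcal M^{\mathrm{Ric}}_{x_0}}
\newcommand{\RR}{\mathcal R^{\mathrm{Ric}}}

\begin{document}
\title{Kontsevich classes of Ricci positive sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
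We show that for $d\geq 6$ Kontsevich's characteristic classes of trivalent graphs with at least four vertices remain independent on $S^d$-bundles with fibrewise positive Ricci curvature. The corresponding statement for scalar curvature is due to Botvinnik and Watanabe. It follows that the observer moduli space of Ricci positive metrics on every sphere of dimension at least six has non-trivial higher rational homotopy groups.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Diff_{x_0}(S^d)$ be the group of diffeomorphisms of the sphere that fix a point $x_0$ and act trivially on its tangent space. This group acts freely on the space of Riemannian metrics. The quotient, called the observer moduli space, is a model for the classifying space $B\Diff_{x_0}(S^d)\simeq B\Diff_\partial(D^d)$, cf.\ \cite{BHSW}. We are interested in the subspace $\MR(S^d)$ of metrics of positive Ricci curvature. A map to $B\Diff_\partial(D^d)$ lifts to $\MR(S^d)$ up to homotopy if and only if the corresponding sphere bundle admits a fibrewise Ricci positive metric. One would like to know which bundles do.

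Two families of rationally non-trivial sphere bundles have been studied in this context. The first consists of Hatcher's bundles, which come from algebraic $K$-theory. They carry fibrewise positive scalar curvature by \cite{BHSW}, and fibrewise positive Ricci curvature by Botvinnik, Walsh and Wraith \cite{BWW}. This gives $\pi_{4\ell}(\MR(S^d))\otimes\Q\neq0$ for odd $d\geq 8\ell+5$. The explicit bound, and an extension to intermediate Ricci curvatures, are due to Reiser and Wraith \cite{RW}. These results concern odd dimensions and degrees that are small compared with $d$.

The second family consists of Watanabe's bundles. They exist in both parities and lie outside the concordance stable range. They are detected by Kontsevich's configuration space integrals \cite{Ko}, which for $k\geq 2$ define linear maps
\[
 \zeta_k\colon \pi_{k(d-3)}(B\Diff_\partial(D^d))\otimes\R\to \cA_k .
\]
Here $\cA_k$ is a space of trivalent graphs with $2k$ vertices, depending on the parity of $d$, see section \ref{sec:kontsevich}.

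\begin{thm}[Watanabe \cite{Wa1,Wa2}, Botvinnik--Watanabe \cite{BW}]
For $d\geq4$ and $k\geq 2$ the map $\zeta_k$ is onto. It is still onto after restriction to the moduli space of metrics of positive scalar curvature on $D^d$ that are a round cylinder near the boundary.
\end{thm}

The second assertion rests on Gromov--Lawson surgery in families, which does not preserve positive Ricci curvature. This leaves open whether the classes $\zeta_k$ obstruct fibrewise Ricci positive metrics. We show that they do not as soon as $d\geq6$.

\begin{thm}\label{thm:main}
Let $d\geq 6$ and $K\geq2$. There is a Ricci positive metric $g$ on $S^d$ such that the composition
\[
 \pi_{k(d-3)}(\MR(S^d),[g])\otimes\R\to\pi_{k(d-3)}(B\Diff_\partial(D^d))\otimes\R\xrightarrow{\ \zeta_k\ }\cA_k
\]
is onto for all $2\leq k\leq K$.
\end{thm}

For odd $d$ all $\cA_k$ are non-zero, as one sees by evaluating the $\mathfrak{so}_3$ weight system on a $2k$-cycle with every second edge doubled. For even $d$ one has $\cA_k\neq0$ for $k=2,5,9$, see \cite[section 2.2]{Wa2}. In particular, for every $d\geq6$ some component of $\MR(S^d)$ has non-zero rational homotopy in degree $2d-6$. We do not treat $d=4,5$, and we do not claim that $[g]$ lies in the component of the round metric.

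Our bundles are constructed differently from Watanabe's. We split $S^d$ along a connected sum $N$ of products of two spheres, in such a way that both halves are Ricci positive with convex Ricci positive boundary. The halves may then be reglued by any family of diffeomorphisms of $N$ that moves the boundary metric in a null-homotopic way. Such families are closed under Samelson products. Hence the geometry only has to supply one family for each \emph{vertex} of a graph, and the graph is assembled by an iterated commutator.

The proof builds on several earlier ideas. The metrics on $N$ are of the type found by Sha and Yang \cite{SY}. We construct them by surgery on weighted manifolds, a point of view for which we refer to Reiser and Tripaldi \cite{RT}. Slowly varying necks go back to Perelman \cite{Pe}, see also \cite{CN,Bu}. Bru\`e, Naber and Semola \cite{BNS} combined two different fibrations to show that mapping classes of $S^3\times S^3$ preserve a component of Ricci positive metrics. The relation between trivalent graphs and commutators on a Heegaard surface is due to Garoufalidis and Levine \cite{GL} in dimension three. Finally, we evaluate the integrals by the localization method of Kuperberg and Thurston \cite{KT}, as developed by Lescop \cite{Le} and Watanabe \cite{Wa1,Wa2}.

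Section \ref{sec:notation} fixes notation and states the results that we quote. The splitting of the sphere is constructed in section \ref{sec:weighted}, and the families attached to vertices in section \ref{sec:vertex}. Section \ref{sec:evaluation} computes the integrals and completes the proof of Theorem \ref{thm:main}. As an application, we show in section \ref{sec:application} that the graph classes are algebraically independent in the cohomology of $\MR(S^d)$.

\section{Notation}\label{sec:notation}
Throughout, $d\geq6$, $n=d-1$, $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$. Thus
\begin{equation}\label{equ:ab}
 a\geq3,\qquad b\geq2,\qquad b\leq a\leq b+1<2b .
\end{equation}
Cohomology has rational coefficients unless stated otherwise. A \emph{family} is a smooth bundle over a compact manifold, with smoothly varying structures on the fibres. All estimates are uniform in a given family. We call a bundle Ricci positive if it admits a fibrewise Ricci positive metric. The space of Ricci positive metrics on a manifold $P$ is denoted by $\RR(P)$, and the unit round metric on $S^q$ by $ds_q^2$.

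For a metric $dr^2+\gamma_r$ with shape operator $S=\frac12\gamma_r^{-1}\partial_r\gamma_r$, the radial, mixed and tangential parts of the Ricci tensor are
\begin{equation}\label{equ:ricci}
 -\tr(S'+S^2),\qquad \operatorname{div}S-d\tr S,\qquad \Ric(\gamma_r)-S'-(\tr S)S .
\end{equation}
Our sign convention is that the boundary of a Euclidean ball has positive second fundamental form. We use Perelman's gluing theorem in the following form.

\begin{thm}[Perelman \cite{Pe}, Botvinnik--Walsh--Wraith \cite{BWW}]\label{thm:perelman}
Consider two families of compact Ricci positive manifolds over the same base, and a fibrewise isometry of their boundaries. If the sum of the two second fundamental forms is positive definite, then the glued bundle is Ricci positive.
\end{thm}

\subsection{Kontsevich's classes}\label{sec:kontsevich}
We recall the construction from \cite{Ko,Wa1,Wa2}. The real vector space $\cA_k$ is spanned by oriented connected trivalent graphs with $2k$ vertices, modulo the IHX relation. Reversing the orientation changes the sign, and graphs with a self-loop are zero. An orientation is given by an ordering of the edges if $d$ is even. It is given by an ordering of the vertices and directions of the edges if $d$ is odd.

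Let $E\to B$ be an $\R^d$-bundle with a vertical framing, both standard outside a compact set. Let $C_r(E)$ be the fibrewise Fulton--MacPherson compactification of the space of configurations of $r$ points in $\R^d=S^d\setminus\{\infty\}$. The framing defines a Gauss map $G$ from the fibrewise boundary of $C_2(E)$ to $S^{d-1}$. A \emph{propagator} is a closed $(d-1)$-form $\omega$ on $C_2(E)$ that restricts on this boundary to the pullback $G^*\mathrm{vol}$ of the unit volume form. We also require that exchanging the points multiplies $\omega$ by $(-1)^d$, which can be achieved by averaging. The form
\begin{equation}\label{equ:zeta}
 \sum_\Gamma\frac{[\Gamma]}{|\mathrm{Aut}\,\Gamma|}\int_{C_{2k}(E)\to B}\ \bigwedge_{(i,j)\text{ edge}}\pi_{ij}^*\omega
\end{equation}
is closed. Its class $\zeta_k(E)\in H^{k(d-3)}(B;\cA_k)$ is natural and does not depend on $\omega$.

The space of framings is $\Omega^dSO(d)$, and $\pi_iSO(d)$ is finite for $i>2d-3$. Hence for $k\geq2$ the framed and the unframed classifying spaces have the same rational homotopy group in degree $k(d-3)$. This defines the map $\zeta_k$ of the introduction.

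\section{Weighted manifolds and a splitting of the sphere}\label{sec:weighted}
A \emph{weighted manifold} is a compact Riemannian manifold $(X,g)$ with a function $f$ that is positive in the interior. We require that on the double of $X$ the even extension of $g$ and the odd extension of $f$ are smooth. We also require that $|df|$ is a positive constant on each boundary component, called its \emph{slope}. Then $\Hess f$ vanishes along $\partial X$, so that
\[
 \Ric_q(g,f)=\Ric(g)-q\,\frac{\Hess f}{f}
\]
is smooth on $X$.

Let $\Sigma_qX\cong\partial(X\times D^{q+1})$ be obtained from $X\times S^q$ by collapsing the spheres over $\partial X$. If all slopes are $1$, then $g+f^2ds_q^2$ is a smooth metric on $\Sigma_qX$. Its Ricci tensor is the orthogonal sum of $\Ric_q(g,f)$ and of the scalar
\[
 \nu_q(f)=(q-1)\frac{1-|df|^2}{f^2}-\frac{\Delta f}{f}
\]
in the directions of the sphere.

\begin{defi}
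A weighted manifold is \emph{$q$-positive} if $\Ric_q>0$. It is \emph{$q$-regular} if moreover all slopes are $1$ and $\nu_q>0$, so that $\Sigma_qX$ is Ricci positive.
\end{defi}

\begin{lemma}\label{lem:regular}
Let $q\geq2$. By changing only the weights, any $q$-positive family can be deformed through $q$-positive families to a $q$-regular one. If it is $q$-regular near a closed subset of the base, it stays $q$-regular over that subset.
\end{lemma}
\begin{proof}
Let $F=\psi(f)$, where $t\psi'/\psi=1-\eta w(t)$ with $0\leq w\leq1$ and $0<\eta<1$. Then
\begin{equation}\label{equ:psi}
 \frac{\Hess F}{F}=(1-\eta w)\frac{\Hess f}{f}+\frac{\psi''}{\psi}\,df^2,\qquad
 \frac{\psi''}{\psi}=-\frac{\eta w'}{t}-\frac{\eta w(1-\eta w)}{t^2}.
\end{equation}

We first adjust the slopes. Choose $t_0$ so small that $\{f\leq t_0\}$ is a thin collar of $\partial X$, and a cutoff function $\chi$ supported in $[0,t_0)$ and equal to $1$ near $0$. On the collar of one boundary component take $w=\chi\, Tt^2/(1+Tt^2)$ with $T\geq0$, and $\psi(t)=t$ near $t_0$. The function $-w'/t$ has an upper bound independent of $T$. By \eqref{equ:psi}, $\Ric_q$ therefore decreases by at most $O(\eta)$, uniformly in $T$, and we fix $\eta$ small. The slope is multiplied by $\exp(\eta\int_0^{t_0} w\,dt/t)$, which as a function of $T$ is a diffeomorphism $[0,\infty)\to[1,\infty)$. Choose a smooth function $c$ on the base that is at least as large as all slopes, and equals $1$ near the given closed set. Raise all slopes to $c$, and then divide the weight by $c$.

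Now all slopes are $1$, so $\nu_q(f)$ is bounded. Put $F=f(1+Tf^2)^{-\eta/2}$ on all of $X$. Here $w=Tt^2/(1+Tt^2)$, hence $\psi''\leq0$, and the slopes are unchanged. From \eqref{equ:psi} and $0<\psi'/\psi\leq1/t$ we obtain, uniformly in $T$,
\[
 \Ric_q(g,F)\geq\Ric_q(g,f)-O(\eta),\qquad
 \nu_q(F)\geq\nu_q(f)+(q-1)\frac{(1+Tf^2)^\eta-1}{f^2}-O(\eta).
\]
The fraction is non-negative and non-increasing in $f$, so it tends to infinity uniformly on $X$ as $T\to\infty$. Fix $\eta$ small and let $T$ increase from $0$ to a large value.
\end{proof}

Thus a deformation class of $q$-positive structures on $X$ determines a path component of $\RR(\Sigma_qX)$. We call the above procedure \emph{regularization}. The same parameters can be used for finitely many manifolds and values of $q$ at once. Since the new weight is locally a function of the old one, regularization commutes with symmetries, and with restriction to the fixed set of a reflection.

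\subsection{Drilling holes}
Let $X$ be a weighted manifold of dimension $j+1$, and let $s$ be the distance to an interior point $p$. Fix a cutoff function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\sigma>0$ and small $0<\lambda<\rho$ we put, on $\{s\geq\lambda\}$,
\[
 u=\chi(s/\rho)(\lambda/s)^\sigma,\qquad g_\lambda=g+\frac{u}{1-u}\,ds^2,\qquad f_\lambda=\sqrt{1-u}\,\bigl(f-u(f-f(p))\bigr).
\]
Near the new boundary we use the coordinate $r=\int_\lambda^s(1-u)^{-1/2}ds$. Then $s$ is even and $\sqrt{1-u}$ is odd in $r$. So we obtain a weighted manifold, whose new boundary sphere has slope $\sigma f(p)/2\lambda$. We say that it arises by \emph{drilling} at $p$. The formula is modelled on the Schwarzschild metric. Set
\[
 \Lambda(j,q)=\Bigl\{\sigma>0:\ \frac jq-1<\sigma<\frac{2(j-1)}{q+1}\Bigr\}.
\]

\begin{lemma}\label{lem:drill}
Suppose that $X$ is $q$-positive and $\sigma\in\Lambda(j,q)$. If $\rho$ is small and $\lambda$ is sufficiently small depending on $\rho$, then the drilled manifold is $q$-positive. This holds uniformly for families of $(X,p,\sigma)$.
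\end{lemma}
\begin{proof}
Consider first the region $s\leq\rho$, and put $W=\sqrt{1-u}$. Then $\partial_r=W\partial_s$ and $\partial_rW=\sigma u/2s$. We compare tensors for $g$ and $g_\lambda$ by identifying $\partial_s$ with $\partial_r$. The error terms below are uniform in $\lambda$ and $\rho$.

The distance spheres have shape operator $S=1/s+O(s)$ for $g$, with $\partial_sS=-1/s^2+O(1)$. They have shape operator $WS$ for $g_\lambda$. Write $\operatorname{diag}(x,y)$ for the tensor with radial eigenvalue $x$ and tangential eigenvalue $y$. By \eqref{equ:ricci} and direct differentiation,
\begin{align*}
 \Ric(g_\lambda)&=\Ric(g)+\frac u{s^2}\operatorname{diag}\Bigl(-\frac{j\sigma}2,\ j-1-\frac\sigma2\Bigr)+O(u),\\
 \frac{\Hess_{g_\lambda}W}{W}&=\frac u{s^2}\operatorname{diag}\Bigl(-\frac{\sigma(\sigma+1)}2,\ \frac\sigma2\Bigr)+O(u).
\end{align*}
We have $f_\lambda=W\tilde f$ with $\tilde f=f(p)+W^2(f-f(p))$. Since $|d\tilde f|_{g_\lambda}=O(W)$, the cross term $dW\,d\tilde f/(W\tilde f)$ is $O(u/s)$. For any function $v$ one has
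\[
 \Hess_{g_\lambda}v=\Hess_gv+O\bigl(u|\Hess_gv|+u|dv|_g/s\bigr).
\]
Moreover $\tilde f=f+O(us)$, $|d\tilde f|_g=O(1)$ and $\Hess_g\tilde f=\Hess_gf+O(u/s)$. Altogether,
\[
 \Ric_q(g_\lambda,f_\lambda)=\Ric_q(g,f)+\frac u{s^2}\operatorname{diag}\Bigl(\frac{\sigma(q(\sigma+1)-j)}2,\ j-1-\frac{\sigma(q+1)}2\Bigr)+O\Bigl(\frac us\Bigr).
\]
Both diagonal entries are positive for $\sigma\in\Lambda(j,q)$, so they absorb the error once $\rho$ is small. On $\{s\geq\rho\}$ the pair $(g_\lambda,f_\lambda)$ converges smoothly to $(g,f)$ as $\lambda\to0$.
\end{proof}

The deformation class of the result does not depend on $\sigma,\rho,\lambda$. Holes at different points may be drilled with independent parameters. We note that
\begin{equation}\label{equ:intervals}
 \Lambda(b,a-1)\cap\Lambda(b,a)\neq\emptyset,\qquad \Lambda(b,a-1)\cap\Lambda(b+1,a-1)\neq\emptyset .
\end{equation}
Indeed, for $a=b+1$ these are the intervals $(0,\frac{2(b-1)}{b+2})$ and $(\frac1b,\frac{2(b-1)}{b+1})$. For $a=b\geq3$ they are $(\frac1{a-1},\frac{2(a-1)}{a+1})$ and $(\frac2{a-1},\frac{2(a-1)}{a})$.

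\subsection{The manifold $N$ and its fillings}
Fix $m\geq6$. Start with the round sphere $S^{b+1}$ with weight $1$, and drill it at points $p_0,\dots,p_m$. This gives an $(a-1)$-positive weighted manifold $X$. Put
\[
 N=\Sigma_{a-1}X\cong \#^m\,S^a\times S^b,
\]
and let $h$ be a metric in the resulting component of $\RR(N)$.

Let $F_0,\dots,F_m\subset N$ be the oriented boundary spheres of $X$, so that $\sum F_i=0$ in homology. For $i\geq1$ let $A_i\subset N$ be the $a$-sphere lying over an arc from $F_0$ to $F_i$. The classes $F_i,A_i$ with $1\leq i\leq m$ form a basis of the homology of $N$ in degrees between $1$ and $n-1$. The only non-zero intersection numbers are $A_i\cdot F_i=\pm1$. We call $i$ the \emph{colour} of $F_i$ and $A_i$.

\begin{lemma}\label{lem:product}
Drill the weighted manifold $([0,\pi]\times S^b,\ d\theta^2+ds_b^2,\ \sin\theta)$ at $m-1$ points of $\{\pi/2\}\times S^b$. The result can be deformed to $X$ through $(a-1)$-positive structures.
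\end{lemma}
\begin{proof}
We may take $p_0$ and $p_1$ antipodal. By Lemma \ref{lem:drill} it suffices to deform the sphere with these two holes to the product. After rescaling, it has the form $(d\theta^2+v(\theta)^2ds_b^2,\ f(\theta))$ with $\theta\in[0,\pi]$. With $q=a-1$, the eigenvalues of $\Ric_q$ are
\[
 -b\frac{v''}v-q\frac{f''}f\qquad\text{and}\qquad -\frac{v''}v+(b-1)\frac{1-v'^2}{v^2}-q\frac{v'f'}{vf}.
\]
Since $v''/v=(\log v)''+((\log v)')^2$, the first is concave in $(\log v,\log f)$. It therefore stays positive along the path $(\varepsilon v^{1-t},\ f^{1-t}\sin^t\theta)$, $0\leq t\leq1$, for every $\varepsilon>0$. The second increases to infinity uniformly as $\varepsilon$ decreases to $0$, because $b\geq2$. So we may first decrease $\varepsilon$, then follow the path, and finally return to $\varepsilon=1$.
\end{proof}

\begin{prop}\label{prop:fillings}
Let $\{1,\dots,m\}=I\sqcup J$. There is a simply connected Ricci positive manifold $V_I$ with strictly convex boundary $N$, whose boundary metric lies in the component of $h$. The classes $F_i$ $(i\in I)$ and $A_j$ $(j\in J)$ form a basis of $\tilde H_*(V_I;\Z)$, while $A_i$ $(i\in I)$ and $F_j$ $(j\in J)$ vanish there. Moreover $V_I\cup_NV_J$ is diffeomorphic to $S^d$.
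\end{prop}
\begin{proof}
Let $X_I$ be obtained by drilling only at $p_0$ and the $p_i$ with $i\in I$. By \eqref{equ:intervals} and Lemma \ref{lem:regular} we may assume that $X_I$ is both $(a-1)$-regular and $a$-regular. Writing $ds_a^2=d\theta^2+\sin^2\theta\,ds_{a-1}^2$, we have $\Sigma_aX_I=\Sigma_{a-1}Q$. Here $Q$ is the half $0\leq\theta\leq\pi$ of $\Sigma_1X_I$, with metric $g+f^2d\theta^2$ and weight $f\sin\theta$. Thus $Q$ is $(a-1)$-regular of dimension $b+2$. The reflection $\theta\mapsto\pi-\theta$ has the weighted manifold $X_I$ as its fixed set.

Drill $Q$ at the points $p_j\in X_I$, $j\in J$, with $\sigma$ in the second set in \eqref{equ:intervals}. On the fixed set this is the same as drilling $X_I$. Hence both the new manifold $Q'$ and its fixed set are $(a-1)$-positive, and the latter lies in the deformation class of $X$. Regularize both at once. Then $\Sigma_{a-1}Q'$ is Ricci positive and has an isometric reflection. Its fixed set is $N$, with a metric in the component of $h$. Let $V_I$ be one half. Its boundary is totally geodesic, and becomes strictly convex after a small conformal change which leaves the boundary metric unchanged.

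Topologically, one half of $\Sigma_aX_I$ is $X_I\times D^a$. The second drilling attaches to it an $a$-handle along $\{p_j\}\times S^{a-1}$ for each $j\in J$. The belt sphere of this handle is $F_j$, and $A_j$ runs over it once. For $i\in I$ the sphere $A_i$ bounds the product of an arc with $D^a$. This gives the statements on $V_I$.

By the Mayer--Vietoris and van Kampen theorems, $V_I\cup_NV_J$ is a homotopy sphere. By construction it has the form $\Sigma_{a-1}P$ for a compact $(b+2)$-manifold $P$. Being a retract of this homotopy sphere of smaller dimension, $P$ is contractible. Hence $V_I\cup_NV_J=\partial(P\times D^a)$ is standard by the $h$-cobordism theorem.
\end{proof}

\subsection{Necks}
\begin{lemma}\label{lem:neck}
Let $h_{z,t}$, $z\in Z$, $t\in[0,1]$, be a family of Ricci positive metrics on a closed manifold $P$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a family over $Z$ of Ricci positive metrics on a cylinder $P\times[r_0,r_1]$ with the following properties. It induces $h_{z,0}$ and a constant multiple of $h_{z,1}$ at the two ends, and the second fundamental forms there are $>-\varepsilon$ and $>0$ respectively.
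\item There is a positively curved metric $\beta=dr^2+\psi(r)^2ds_{b-1}^2$ on $S^b$, symmetric about the equator and round on the two polar caps of radius $\pi/4$, with the following property. For some function $t(r)$ equal to $0$ on the southern cap and $1$ on the northern cap, all metrics $\beta+h_{z,t(r)}$ on $S^b\times P$ are Ricci positive.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\eta>0$ and $r_0>0$, there is a function $t(r)$ on some interval $[r_0,r_1]$ that is $0$ near $r_0$ and $1$ near $r_1$, with $|t'|\leq\eta/r$ and $|t''|\leq\eta/r^2$. One takes a slowly varying function of $\log(r/r_0)$. Let $c>0$ be a lower bound for the Ricci curvatures of the $h_{z,t}$.

(1) Take $dr^2+(r/r_0)h_{z,t(r)}$. Then $S=\frac1{2r}+O(\eta/r)$ and $S'=-\frac1{2r^2}+O(\eta/r^2)$. The three terms in \eqref{equ:ricci} are, respectively,
\[
 \frac{\dim P+O(\eta)}{4r^2},\qquad O\Bigl(\frac\eta r\sqrt{\frac{r_0}r}\Bigr),\qquad \geq c\,\frac{r_0}r-O\Bigl(\frac1{r^2}\Bigr).
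\]
The Ricci tensor is thus positive for $\eta$ small and $r_0$ large. The second fundamental forms at the ends are $-1/2r_0$ and $1/2r_1$.

(2) Take $r_0=4$. Choose $\psi$ with $\psi''<0$ in the interior, equal to $\sin r$ on $[0,\pi/4]$ and to $\sqrt r$ on $[4,r_1]$. This is possible because the secant slope over $[\pi/4,4]$ lies strictly between the two derivatives. Continue $\psi$ concavely to a maximum and extend it symmetrically. On $[4,r_1]$ we have $\Ric(\beta)\geq1/4r^2$. By \eqref{equ:ricci}, the Ricci tensor of $\beta+h_{z,t(r)}$ differs from that of the product metric by $O(\eta/r^2)$ in the diagonal blocks, and by $O(\eta/r)$ between $\partial_r$ and $TP$. So it is positive for small $\eta$. Outside $[4,r_1]$ the metric is a product.
\end{proof}

\begin{prop}\label{prop:reglue}
Let $\Phi_z$, $z\in Z$, be a family of diffeomorphisms of $N$. If $z\mapsto\Phi_z^*h$ is homotopic in $\RR(N)$ to the constant map $h$, then the bundle with fibres $V_I\cup_{\Phi_z}V_J$ is Ricci positive.
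\end{prop}
\begin{proof}
There is a family of paths in $\RR(N)$ from the boundary metric of $V_I$ to the pullback under $\Phi_z$ of the boundary metric of $V_J$. Insert the neck of Lemma \ref{lem:neck}(1), with $\varepsilon$ smaller than the principal curvatures of $\partial V_I$. Then rescale $V_J$ and apply Theorem \ref{thm:perelman}.
\end{proof}

\section{The families attached to vertices}\label{sec:vertex}
Fix a disc $D^n\subset N$ and let $N^\circ$ be the complement of its interior. Let $\cD$ be the group of diffeomorphisms of $N$ that are the identity near $D^n$. A class $\varphi\in\pi_p\cD$ defines an $N$-bundle $E_\varphi\to S^{p+1}$ containing a trivial disc bundle, and in particular a section.

\begin{defi}
Let $p\in\{a-1,b-1\}$. We call $\varphi\in\pi_p\cD$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] it lies in the kernel of the orbit map $\pi_p\cD\to\pi_p(\RR(N),h)$, and
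\item[(A2)] the restriction $H^*(E_\varphi)\to H^*(N)$ is onto, and the rational Pontryagin classes of the vertical tangent bundle of $E_\varphi$ vanish.
\end{enumerate}
\end{defi}

Condition (A1) says that $E_\varphi$ has a fibrewise Ricci positive metric whose restriction to the base fibre lies in the component of $h$.

Let $H=\bigoplus_{0<s<n}H^s(N)$, with basis $y_i,x_i$ dual to $F_i,A_i$. If $\varphi$ is admissible, every homogeneous $\alpha\in H$ has a unique extension $\bar\alpha$ to $E_\varphi$ that vanishes on the section. Uniqueness follows from the Wang sequence, since $|\alpha|-p-1\leq1$ and $H^1(N)=0$. We obtain a graded symmetric trilinear form
\[
 \mu_\varphi(\alpha,\beta,\gamma)=\int_{E_\varphi}\bar\alpha\,\bar\beta\,\bar\gamma .
\]
The bundle $E_{\varphi+\varphi'}$ is pulled back from $E_\varphi\cup_NE_{\varphi'}$. By the Mayer--Vietoris sequence of this union, admissible classes form a subgroup on which $\mu$ is additive. This subgroup is invariant under the mapping classes in $\pi_0\cD$ that preserve the component of $h$, and $\mu$ is equivariant.

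\begin{prop}\label{prop:vertex}
Let $i,j,l$ be distinct colours, and consider one of the triples $(y_i,y_j,x_l)$ and $(x_i,x_j,y_l)$. There is an admissible class $\varphi$ such that $\mu_\varphi$ is non-zero on the orderings of this triple, and zero on all other triples of basis vectors. It has degree $b-1$ in the first case and $a-1$ in the second.
\end{prop}

The proof occupies the rest of this section. We construct two Ricci positive families, and use both their monodromy and their cup products.

\subsection{Two families}
The first family is obtained by moving the points $p_0,\dots,p_m$ in $S^{b+1}$. By Lemmas \ref{lem:regular} and \ref{lem:drill}, every compact family of unordered configurations gives a Ricci positive $N$-bundle, with fibre metrics in the component of $h$.

For the second family we use Lemma \ref{lem:product}. Place the holes at $(\pi/2,z_i)$, $2\leq i\leq m$, where $z_m$ is the north pole of $S^b$ and the other $z_i$ are close to the south pole. Let $e\in S^a$ be the point $\theta=0$. Then $N$ arises from $S^a\times S^b$ by surgery on the spheres $(e^\perp\cap S^a)\times\{z_i\}$, and $F_0,F_1$ are the spheres $\{\pm e\}\times S^b$. The regularized metric is invariant under $O(a)\times O(1)$. Away from the holes it is a product $h_e+ds_b^2$, where $h_e=d\theta^2+F(\theta)^2ds_{a-1}^2$. Positivity of the Ricci curvature gives $-F''/F>0$. Linear interpolation of $F$ with $\sin\theta$ therefore joins $h_e$ to the round metric through positively curved $O(a)\times O(1)$-invariant metrics.

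For a line $\ell\in\R P^a$ let $h_\ell$ be the image of $h_e$ under a rotation taking $\R e$ to $\ell$. We keep the part of $N$ over the southern cap fixed, and rotate the part over the northern cap in this way. Apply Lemma \ref{lem:neck}(2) to the paths from $h_e$ through the round metric to $h_\ell$. This gives a Ricci positive bundle over $\R P^a$. Its fibre $N_\ell$ is obtained as before, except that the last surgery is performed on $(\ell^\perp\cap S^a)\times\{z_m\}$.

The metric on the fibre over $\R e$ lies in the component of $h$. Indeed, the path used there retraces itself, and we may include its contraction in the family to which Lemma \ref{lem:neck}(2) is applied. It then remains to deform $\beta$ to the round metric relative to the caps. The profile $\psi$ is determined by the positive function $-1/\psi''$, viewed as an even function of $\psi'$. These functions can be interpolated linearly.

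The fibre $N_\ell$ bounds two manifolds, which also form bundles over $\R P^a$:
\begin{itemize}
\item $W_\ell$ is the complement in $D^{a+1}\times S^b$ of tubular neighbourhoods of the flat $a$-discs spanning the surgery spheres. For $\ell=\R e$ it is $X\times D^a$.
\item $W'_\ell$ is $S^a\times D^{b+1}$ with $a$-handles attached along the surgery spheres.
\end{itemize}
In degrees between $1$ and $n-1$, the kernel of $H_*(N)\to H_*(W)$ is spanned by the $A_i$, and the kernel of $H_*(N)\to H_*(W')$ is spanned by the $F_i$.

\subsection{Monodromy}
\begin{lemma}\label{lem:monodromy}
Let $SL_m(\Z)$ act in the standard way on the span of $F_1,\dots,F_m$, and dually on the span of $A_1,\dots,A_m$. Each of its elements is induced by a mapping class in $\pi_0\cD$ that preserves the component of $h$.
\end{lemma}
\begin{proof}
The monodromies of our two families preserve the component of $h$ and the orientation, so they can be isotoped into $\cD$. They also preserve the two spans. It thus suffices to determine their action on the classes $\sum_{i=0}^mc_iF_i$, where the $c_i$ are defined up to a common constant. The first family realizes all permutations of $c_0,\dots,c_m$.

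For the second family, let $\ell=\R v$ with $v$ moving from $e$ to $-e$, and compute in $H_b(W_\ell)$. The meridians $F_2,\dots,F_{m-1}$ are fixed, and the meridian $F_m$ is reversed. The class $F_0$ is characterized by its image in $H_b(D^{a+1}\times S^b)$ and by having intersection number zero with the half-balls $\{\langle x,e\rangle\leq0\}\times\{z_i\}$. These lie over arcs from $F_1$ to $F_i$. The monodromy replaces the last half-ball by the opposite one, which lies over an arc from $F_0$ to $F_m$. Hence $F_0\mapsto F_0+F_m$. In coordinates, the monodromy replaces $c_m$ by $c_0+c_1-c_m$.

By conjugation we obtain the substitutions $R_{ij;l}\colon c_l\mapsto c_i+c_j-c_l$ for all distinct $i,j,l$. The composition $R_{ij;l}R_{0j;l}$ is $c_l\mapsto c_l+c_i-c_0$. With the normalization $c_0=0$, these are the elementary matrices.
\end{proof}

\subsection{Proof of Proposition \ref{prop:vertex}}
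By Lemma \ref{lem:monodromy} and Zariski density, the rational span of the forms $\mu_\varphi$ is an $SL_m(\Q)$-module. Let $Y$ be the span of the $y_i$, so that the $x_i$ span its dual. The component of type $(y,y,x)$ of a trilinear form is a graded commutative product $Y\otimes Y\to Y$. The space of such products is the sum of two irreducible modules. One consists of the traceless products. The other consists of the \emph{pure traces}
\[
 y\cdot y'=\lambda(y)y'\pm\lambda(y')y,\qquad\lambda\in Y^* .
\]
The same holds for the type $(x,x,y)$. The types $(y,y,y)$ and $(x,x,x)$ contribute symmetric or exterior cubes. Comparing highest weights, we see that each of the two traceless modules occurs exactly once in the space of all graded symmetric trilinear forms.

The forms required in Proposition \ref{prop:vertex} are traceless. It therefore suffices to find, for each of the two types, one admissible class whose product is not a pure trace. Note that a pure trace vanishes if some non-zero vector annihilates everything. In each case we will exhibit a non-zero product with such a vector.

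\medskip\noindent
\emph{Type $(y,y,x)$.} Use the first family over $S^b$, with $p_1$ running over a small sphere around $p_2$ and the other points fixed. It is trivial near $F_0$, where we place the section. Identify $S^{b+1}\setminus\{p_0\}$ with $\R^{b+1}$. The fibres are hypersurfaces in $\R^{b+1}\times\R^a$, so the vertical tangent bundle is stably trivial. Up to sign, $\bar y_i$ is the pullback of the volume class under the map to $S^b$ given by the direction from $p_i$. The class $\bar x_l$ is, up to sign, Poincar\'e dual to the total space $\mathcal F_l\cong S^b\times S^b$ of the spheres $F_l$. Hence the family is admissible, and
\[
 \mu(y_i,y_j,x_l)=\pm\int_{\mathcal F_l}\bar y_i\bar y_j .
\]
On $\mathcal F_2$ the classes $\bar y_1$ and $\bar y_2$ are the generators of the two factors, so $\mu(y_1,y_2,x_2)=\pm1$. The class $\bar y_3$ vanishes on $\mathcal F_l$ for $l\geq 1$, $l\neq3$, and all products $\bar y_3\bar y_j$ vanish on $\mathcal F_3$. Thus $y_3$ annihilates everything.

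\medskip\noindent
\emph{Type $(x,x,y)$.} Use the second family, pulled back to $v\in S^a$. It is trivial near a point $(e,z)$ with $z$ in the southern cap, where we place the section. The fibres are hypersurfaces in $\R^{a+1}\times S^b$, so the vertical tangent bundle is stably trivial. The $y_i$ come from $H^b(W)$ and the $x_i$ from $H^a(W')$. They extend over the total spaces $\mathcal W$ and $\mathcal W'$. Indeed, their Wang differentials lie in degree $1$, where the cohomology is zero, or in degree $0$, where they vanish because of the section. Hence the family is admissible.

Let $o$ be the generator of $H^a$ of the base. By the Leray--Hirsch theorem and Poincar\'e duality on $N$, the product of type $(x,x,y)$ is, up to sign, the cup product
\[
 H^a(\mathcal W',\text{section})^{\otimes2}\to H^{2a}(\mathcal W')\cong H^a(W')\cdot o .
\]
Put $L_v=S^a\cup(v^\perp\cap D^{a+1})$. The handles with $i<m$ have attaching maps that are null-homotopic and independent of $v$. So $\mathcal W'$ is homotopy equivalent to the fibrewise wedge, along the section $e$, of the bundle of the $L_v$ with $m-2$ constant spheres $S^a$. The class of any of these constant spheres annihilates everything.

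The two open hemispheres $\{\pm\langle x,v\rangle>0\}\subset L_v$ form disjoint disc bundles. They define Thom classes $t_\pm$ with $t_+t_-=0$, which restrict to a basis of $H^a(L_v)$. The section $e$ meets each of the zero sections $x=\pm v$ once, transversally. Hence the classes that vanish on the section are $t_\pm-\varepsilon_\pm o$ for certain signs $\varepsilon_\pm$. Their product is $-\varepsilon_-t_+o-\varepsilon_+o\,t_-\neq0$. This completes the proof.
\hfill\qed

\section{Evaluation of the Kontsevich classes}\label{sec:evaluation}
Identify $V_I\cup_NV_J$ with $S^d$, with $x_0=\infty$ in the interior of $V_J$. Choose a collar $N\times[0,T]\subset\R^d$ whose coordinate increases from $V_I$ to $V_J$. Homotope the standard framing of $\R^d$, with compact support, to a framing $\tau$ that is independent of this coordinate on the collar.

Let $\cG$ be the grouplike monoid of pairs consisting of an element $\Phi\in\cD$ and a Moore path from $\tau$ to $\Phi^*\tau$ of framings of $TN^\circ\oplus\R$ relative to the boundary. Cutting along a slice of the collar and regluing turns a family in $\cG$ into a framed $\R^d$-bundle. The product of $\cG$ corresponds to regluing along successive slices.

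\subsection{Framings}
Let $\varphi\in\pi_p\cD$ be admissible and let $U=N^\circ\times[t,t']$ be a slab in the collar. Regluing along its middle slice gives a bundle $\tilde U\to S^p$, trivialized near $\partial U$ and over the base point. Let $\bar U$ be obtained from $\tilde U$ by projecting $S^p\times\partial U$ onto $\partial U$. It contains $U$ as the base fibre, and $\bar U/U$ is the $(p+1)$-fold suspension of $N$. In particular, $H^*(\bar U,U)$ lives in degrees $\geq2b>a$.

There is a collapse map $\bar U\to E_\varphi/(S^{p+1}\times D^n)$ which preserves fundamental classes. Pulling back along it, we see that each $\alpha\in H=\tilde H^*(U)$ has a unique extension $\bar\alpha$ to $\bar U$, and that
\begin{equation}\label{equ:mu}
 \int_{\bar U}\bar\alpha\,\bar\beta\,\bar\gamma=\pm\mu_\varphi(\alpha,\beta,\gamma).
\end{equation}

The vertical tangent bundle of $\tilde U$ descends to $\bar U$. It is the sum of a trivial line and the pullback of the vertical tangent bundle of $E_\varphi$, which descends to the above quotient. The cohomology of that quotient injects into $H^*(E_\varphi)$ because of the section. So by (A2) the Pontryagin and Euler classes vanish on $\bar U$. Using $\tau$, the bundle descends further to $\bar U/U$. Its characteristic classes vanish there as well, since $H^*(\bar U,U)\to H^*(\bar U)$ is injective. As $\bar U/U$ is a double suspension, the bundle has finite order in $[\bar U/U,BSO(d)]$. Consequently a non-zero multiple of $\varphi$ lifts to $\pi_p\cG$.

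\subsection{Local propagators}
Consider lifts $\hat\varphi_1,\dots,\hat\varphi_r\in\pi_*\cG$ of admissible classes, placed in disjoint slabs $U_1,\dots,U_r$. They define a framed bundle $E$ over $B=\prod S^{p_i}$. Let $\bar C$ be the quotient of $C_2(E)$ in which the $i$-th coordinate of $B$ is forgotten whenever neither point lies in the interior $\mathring U_i$. Let $\bar\partial\subset\bar C$ be the image of the fibrewise boundary. The Gauss map descends to $\bar\partial$. We say that $E$ is \emph{local} if the class $G^*\mathrm{vol}$ extends from $\bar\partial$ to $\bar C$. For $r=1$ this is a property of $\hat\varphi_1$, which is unaffected by sliding the slab.

\begin{lemma}\label{lem:local}
Every admissible class has a non-zero multiple with a local lift. If all $\hat\varphi_i$ are local, then so is $E$.
\end{lemma}
\begin{proof}
Let $C=C_2(\R^d)\subset\bar C$ be the base fibre and put $Z=C\cup\bar\partial$. The groups $H^*(C,\partial C)\cong H_{2d-*}(S^{d-1})$ vanish in degrees $d-1$ and $d$. So $G^*\mathrm{vol}$ extends uniquely to a class $\kappa\in H^{d-1}(Z)$, and the obstruction to locality is $\delta\kappa\in H^d_c(\bar C\setminus Z)$.

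The space $\bar C\setminus Z$ is the union of closed strata $\R^{p_i}\times O_i$ and open strata $\R^{p_i+p_j}\times\mathring U_i\times\mathring U_j$, $i\neq j$. Here $O_i\subset\Conf_2(\R^d)$ is the set of pairs with at least one point in $\mathring U_i$. The homology of a product of two slabs lies in degrees $\leq2a$, while by \eqref{equ:ab}
\begin{equation}\label{equ:degree}
 d+p_i\geq a+2b>2a .
\end{equation}
Thus the group $H^d_c\cong H_{d+p_i+p_j}(U_i\times U_j)$ of an open stratum is zero. It follows that $\delta\kappa$ is determined by its restrictions to the closed strata. These are the obstructions for the individual $\hat\varphi_i$, which proves the second assertion.

Now let $r=1$ and drop the index. Let $U'$ be a slight enlargement of $U$. Let $P$ be the complement of its interior in $\R^d$, compactified by the sphere $S_\infty$ at infinity. Then $\bar U\times P\subset\bar C$ meets $Z$ in $(U\times P)\cup(\bar U\times S_\infty)$. Write $\kappa=\sum\alpha\otimes\theta_\alpha$ on $U\times P$. The class $\sum\bar\alpha\otimes\theta_\alpha$ agrees with $\kappa$ on both pieces, being $1\otimes\mathrm{vol}$ on the second. Since $H^*(\bar U)\to H^*(U)$ is onto, it agrees with $\kappa$ on their union. So the obstruction vanishes on $\bar U\times P$, and likewise on $P\times\bar U$.

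Hence $\delta\kappa$ comes from $H^d_c(\R^p\times O')\cong H_{d+p}(O')$, where $O'\subset O$ consists of the pairs in the interior of $U'$. Compressing $U'$ into $U$ shows that $O'\simeq\Conf_2(\mathring U)$. By \eqref{equ:degree} we have $H_{d+p}(U\times U)=0$. The tube map $H_{p+1}(U)\to H_{d+p}(\Conf_2(\mathring U))$ around the diagonal is therefore onto. In cohomological terms,
\[
 \delta\kappa=\delta\pi^*\beta\qquad\text{for some }\beta\in H^{d-1}(\bar U,U),
\]
where $\pi\colon\bar U\times S^{d-1}\to\bar U$ is the part of $\bar\partial$ over the diagonal.

Exchanging the two points multiplies $\kappa$ by $(-1)^d$ and fixes $\pi^*\beta$. For odd $d$ this gives $\delta\kappa=0$. For even $d$, let $\epsilon\in H^{d-1}(SO(d))$ be the pullback of the volume class under $SO(d)\to S^{d-1}$. Changing the framing by a map $\gamma\colon\bar U/U\to SO(d)$ adds $\pi^*\gamma^*\epsilon$ to $\kappa$. The odd sphere $S^{d-1}$ is rationally an Eilenberg--MacLane space, and it admits a map to $SO(d)$ on which $\epsilon$ is non-zero. So some non-zero multiple of $-\beta$ has the form $\gamma^*\epsilon$. Passing to a multiple of $\hat\varphi$ multiplies $\beta$ by the same factor, and the obstruction can then be removed.
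\end{proof}

Suppose now that each $\mu_{\varphi_i}$ is supported on one triple of basis vectors as in Proposition \ref{prop:vertex}, with value $\pm c_i\neq0$. We call the three dual homology classes, represented in $U_i$, the \emph{legs} of $U_i$. A pairing of all legs defines a trivalent graph whose vertices are the slabs.

\begin{prop}\label{prop:splitting}
Suppose that $r=2k$, that $\sum p_i=k(d-3)$, and that all $\hat\varphi_i$ are local. Then
\[
 \langle\zeta_k(E),[B]\rangle=c_1\cdots c_{2k}\sum\pm\Bigl(\prod_{\{u,w\}}\operatorname{lk}(u,w)\Bigr)[\Gamma].
\]
The sum is over the pairings of the legs whose graph $\Gamma$ is connected and has no self-loops, and the product is over the pairs.
\end{prop}
\begin{proof}
Consider the forms on $C_2(E)$ which, for each $i$, are pulled back along the map forgetting the $i$-th coordinate of $B$ near the locus where neither point lies in $\mathring U_i$. They define a complex of fine sheaves on $\bar C$. Its stalks are complexes of germs of forms on manifolds with corners, so it resolves the constant sheaf $\R$. Using a partition of unity in this complex, extend $G$ to a neighbourhood of $\bar\partial$. By Lemma \ref{lem:local} the germ of $G^*\mathrm{vol}$ extends to a closed global section. After averaging, we obtain a propagator $\omega$ that belongs to this complex.

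The integrand in \eqref{equ:zeta} has top degree on $C_{2k}(E)$. At a configuration with no point in some $\mathring U_i$, it is locally pulled back from a manifold of smaller dimension, and hence vanishes. Only configurations with exactly one point in each slab remain. For each assignment of the vertices to the slabs, the integral is a cup product evaluated on the fundamental class of $\prod\bar U_i$. It depends only on the classes of $\omega$ on the spaces $\bar U_i\times\bar U_j$.

The cohomology of $\bar U_i$ lies in degrees $0$, $b$, $a$ and $\geq2b$. By \eqref{equ:ab}, a class of degree $n=a+b$ on $\bar U_i\times\bar U_j$ has components only in bidegrees $(a,b)$, $(b,a)$, $(n,0)$ and $(0,n)$. The last two vanish for $\omega$. To see this, move one point to infinity in the complement of the other slab, which is connected by Alexander duality. There the Gauss map is constant. The remaining components are determined by restriction to $U_i\times U_j$, where $\omega$ gives the linking form. Thus
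\[
 [\omega]=\sum_{u,w}\pm\operatorname{lk}(u,w)\ \overline{u^*}\otimes\overline{w^*},
\]
with $u$ and $w$ running over the homology bases of $U_i$ and $U_j$.

Expand the product and apply \eqref{equ:mu}. We get one term for each graph $\Gamma$ and each bijection of its half-edges with the legs that takes vertices to slabs. A given pairing arises from $|\mathrm{Aut}\,\Gamma|$ such bijections. They contribute equally, since a relabelling changes $[\Gamma]$ and the integral by the same sign.
\end{proof}

The linking numbers follow from Proposition \ref{prop:fillings}. Call $F_i$ $(i\in I)$ and $A_j$ $(j\in J)$ the \emph{lower} classes, and the other basis vectors the \emph{upper} classes. Upper classes bound in $V_I$, and lower classes bound in $V_J$. Let $u$ lie in a slab below that of $w$. If $u$ is upper or $w$ is lower, the linking number vanishes. Otherwise $u$ bounds a chain that crosses the level of $w$ in a copy of $u$, so $\operatorname{lk}(u,w)=\pm\,u\cdot w$. Hence
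\begin{equation}\label{equ:lk}
 \operatorname{lk}(u,w)=\begin{cases}\pm1&\text{if $u$ is the lower and $w$ the upper class of the same colour,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Take $m=6K$ and $|I|=|J|=3K$. Let $\Gamma$ be a connected trivalent graph without self-loops and with $2k$ vertices, where $2\leq k\leq K$. Number its vertices so that each one except the first is adjacent to an earlier one. Direct its edges so that there is no source and no sink. For this, pair up the vertices by auxiliary edges and follow an Euler circuit in the resulting $4$-valent graph. Give the edges distinct colours, taken from $I$ if the tail precedes the head and from $J$ otherwise.

To an edge of colour $i$ we assign the leg $F_i$ at its tail and the leg $A_i$ at its head. The earlier endpoint thus always carries the lower class. By Proposition \ref{prop:vertex} and Lemma \ref{lem:local}, for each vertex $v$ there is a local class $\hat\varphi_v\in\pi_*\cG$ with the prescribed three legs. As there are equally many heads and tails, $k$ of these classes have degree $a-1$ and $k$ have degree $b-1$. Form the iterated Samelson product
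\[
 \xi_\Gamma=\langle\cdots\langle\langle\hat\varphi_1,\hat\varphi_2\rangle,\hat\varphi_3\rangle,\dots,\hat\varphi_{2k}\rangle\in\pi_{k(d-3)}\cG .
\]

By Samelson's theorem \cite{Sa}, the Hurewicz image of $\xi_\Gamma$ is, up to sign, the corresponding graded commutator in the Pontryagin ring. This is a signed sum of the words obtained by adding the letters $2,\dots,2k$ one at a time, each on the left or on the right. The value of $\zeta_k$ on a word is given by Proposition \ref{prop:splitting}, with the slabs arranged in the order of the word. If some letter $v$ was added on the left, it lies below one of its earlier neighbours. By \eqref{equ:lk}, the legs of an edge joining these two vertices then link no other leg, and the value is zero. For the remaining word $12\cdots(2k)$ exactly one pairing contributes, and its graph is $\Gamma$. Therefore
\begin{equation}\label{equ:value}
 \zeta_k(\xi_\Gamma)=c\,[\Gamma]\qquad\text{with }c\neq0 .
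\end{equation}

Let $\Phi_\Gamma\in\pi_{k(d-3)}\cD$ be the image of $\xi_\Gamma$. The sphere bundle underlying $\xi_\Gamma$ has fibres $V_I\cup_{\Phi_\Gamma(z)}V_J$. The kernel of the orbit map $\pi_*\cD\to\pi_*(\RR(N),h)$ is the image on homotopy groups of the loop map
\[
 \Omega(\RR(N)/\!\!/\cD)\to\Omega B\cD\simeq\cD .
\]
It is thus closed under Samelson products, and contains $\Phi_\Gamma$ by (A1).

The finitely many $\Phi_\Gamma$ together define a map from a wedge of spheres to $\cD$. This wedge is a retract of a closed connected manifold, for example the double of a regular neighbourhood in Euclidean space. Proposition \ref{prop:reglue}, applied over that manifold, lifts all our bundles to $\MR(S^d)$ with a common base point $[g]$. By \eqref{equ:value} their Kontsevich classes span $\cA_k$ for each $2\leq k\leq K$.
\hfill\qed

\begin{rem}
The hypothesis $d\geq6$ enters through $a\geq 3$. For $d=5$ the warped spheres would be circles. Then Lemma \ref{lem:regular} does not apply, and $\Lambda(2,1)$ is empty.
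\end{rem}

\section{An application: Algebraic independence}\label{sec:application}
The space $B\Diff_\partial(D^d)$ is a connected $H$-space, so its rational Hurewicz map is injective. For each $k\geq2$ we may therefore choose a linear map
\[
 \cA_k^*\to H^{k(d-3)}(B\Diff_\partial(D^d);\R)
\]
that induces $\zeta_k$ on homotopy. Since our bundles are obtained by regluing along one hypersurface, they can be multiplied, and this detects products of these classes.

\begin{thm}\label{thm:independent}
Let $d\geq6$. For any such choice, the free graded commutative algebra on $\bigoplus_{k\geq2}\cA_k^*$, with $\cA_k^*$ in degree $k(d-3)$, injects into $H^*(\MR(S^d);\R)$. In particular, there is a class of degree $2d-6$ none of whose powers vanishes, and $\MR(S^d)$ is not weakly equivalent to a finite dimensional complex.
\end{thm}
\begin{proof}
Let $P$ be a non-zero polynomial, involving only generators with $k\leq K$. Choose graphs $\Gamma_1,\dots,\Gamma_s$ that form a basis of $\bigoplus_{2\leq k\leq K}\cA_k$, and let $\Phi_j\colon S^{n_j}\to\cD$ be the corresponding families. By \eqref{equ:value} there is a homogeneous basis $e_1,\dots,e_s$ of the generators that is dual to the bundles defined by the $\Phi_j$.

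Let $r$ be at least the polynomial degree of $P$, and put $Z=\prod_j(S^{n_j})^r$. Map $Z$ to $\cD$ by composing the diffeomorphisms given by its factors. The orbit map $Z\to\RR(N)$ is null-homotopic, as one sees by contracting one factor after another. By Proposition \ref{prop:reglue} the associated sphere bundle lifts to a map $Z\to\MR(S^d)$.

Let $u_{j,\nu}$, $1\leq\nu\leq r$, be the generators of the cohomology of the factors of $Z$. The class $e_j$ pulls back to $\sum_\nu u_{j,\nu}$ plus products of at least two of these generators. Let $P_0$ be the part of $P$ of lowest polynomial degree. The part of the pullback of $P$ with the fewest factors is
\[
 P_0\Bigl(\sum_\nu u_{1,\nu},\ \dots,\ \sum_\nu u_{s,\nu}\Bigr),
\]
which is non-zero by the choice of $r$. The last statement follows since $\cA_2\neq0$ and $2d-6$ is even.
\end{proof}

\end{document}
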